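\documentclass[11pt]{amsart}
\usepackage[british]{babel}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\A}{A}
\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\R}{R}
\DeclareMathOperator{\PF}{PF}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\tp}{tp}
\newcommand{\compo}{\mathbin{;}}
\newcommand{\rest}{\mathbin{\vartriangleright}}
\newcommand{\tie}{\mathbin{\bowtie}}
\newcommand{\cA}{\mathfrak A}
\newcommand{\cB}{\mathfrak B}
\newcommand{\cC}{\mathfrak C}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\defn}[1]{\textbf{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
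\numberwithin{equation}{section}

\begin{document}

\title[Algebras of partial functions with graph operations]{Algebras of partial functions with graph operations: finite axiomatisation and complete representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph operation on partial functions is one defined by a primitive positive formula in which each argument occurs once. We prove that for every finite set of graph operations containing composition, intersection, identity, and domain, with or without antidomain, the representable algebras are finitely axiomatisable. They form a variety when the graphs are connected. It follows that every finite set of existential positive operations extends to a finitely axiomatisable signature. In the presence of antidomain we also finitely axiomatise the completely representable algebras; the case of range solves a problem recorded by Borlido and McLean. All these signatures have the finite representation property. Finally, we exhibit one completely additive operation, defined by a graph and two inequalities, that together with composition, intersection, antidomain, and range makes representability undecidable, whichever finitely many further operations are added.
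\end{abstract}

\maketitle

\section{Introduction}

Collections of partial functions that are closed under some natural operations occur throughout semigroup theory, category theory, and the semantics of deterministic programs. For each choice of operations, the basic task is to describe the abstract algebras that are isomorphic to such a collection: the \emph{representable} algebras. Schein gave finitely many axioms for composition, domain, and range \cite{Schein}. Finite axiomatisations are also known for composition, intersection, and domain \cite{DT,JS03}, and for the expansions of that signature by range \cite{JS09}, by antidomain \cite{JS11}, and by both \cite{HJM}. Jackson and Stokes have treated some thirty signatures by a common method \cite{JS23}. Complete representations \cite{McL17,BM1,McL23} and representations on finite sets \cite{HJM,MM} have been studied for many of the same signatures. All these results concern operations drawn from one short list.

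In \cite{BM1,BM2}, Borlido and McLean proposed a modular theory, modelled on Boolean algebras with operators. They proved duality and completion theorems that allow arbitrary additional operators, provided these are completely additive and preserve compatibility. A topological version followed in \cite{BKM}. The additional operators in this theory are abstract. It does not say when an operator can be represented by a \emph{given} operation on partial functions, and it is recorded in \cite[Section~5]{BM2} that the completely representable algebras had not been axiomatised even for composition, intersection, antidomain, and range.

This gap cannot be closed by treating one sufficiently rich signature. Bogaerts, ten Cate, McLean, and Van den Bussche showed that no finite set of first-order definable operations on partial functions generates all the primitive positive ones \cite[Section~4]{BCMV}. Nor does the theory of binary relations encourage hope of a general positive theorem. Representable relation algebras are not finitely axiomatisable \cite{Monk}, adding finitely many first-order definable operations does not help \cite{Biro}, and finite axiomatisability fails already for composition, intersection, and identity \cite{HM}.

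In this paper we prove such a theorem for partial functions. A finite directed graph with an input and an output vertex determines an operation with one argument for each edge. Our main result is that \emph{every} finite set of these graph operations containing composition, intersection, identity, and domain has a finitely axiomatisable representation class, with or without antidomain (Theorem~\ref{t:main}). No auxiliary operations are needed, and each axiom mentions at most two of the added operations. With antidomain, a representable algebra is completely representable exactly when it is atomic and its graph operations are completely additive (Theorem~\ref{t:complete}). Thus the hypotheses of \cite{BM2} are precisely the right ones for all these signatures, and the problem about range is solved (Corollary~\ref{c:range}). We also prove the finite representation property, for a still wider family of signatures (Theorem~\ref{t:finite}).

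We then examine the two natural ways of relaxing the definition of a graph operation. If arbitrary existential positive definitions are allowed, finite axiomatisability can fail (Proposition~\ref{p:disjunction}), but it can always be restored by adding finitely many operations (Corollary~\ref{c:finitisation}). If inequalities are allowed, it can fail in a way that no finite addition repairs (Theorem~\ref{t:undecidable}).

Several of our tools are inherited. Primitive positive operations on binary relations have long been studied; see, for example, \cite{BP,Bredikhin}. Their combination with antidomain is an algebraic counterpart of the unary negation fragment \cite{tCS}. Building actions from filters is standard \cite{JS03,JS11}, and adjoining witnesses freely is the idea behind Schein's representation of range \cite{Schein,JS09} and the step-by-step method \cite{HH}. That method normally yields infinitely many axioms, one for each number of steps. The new ingredient is a contraction argument (Lemma~\ref{l:contraction}), by which the same finitely many axioms justify every step.

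\subsubsection*{Structure of paper}
Section~\ref{s:prelim} defines graph operations and recalls the representation theorems that we start from.

In Section~\ref{s:main}, we give the axioms and prove the main result (Theorem~\ref{t:main}).

Section~\ref{s:complete} treats complete representations (Theorem~\ref{t:complete}) and compatible completions (Corollary~\ref{c:completion}).

Section~\ref{s:finite} treats representations on finite sets (Theorem~\ref{t:finite}).

Section~\ref{s:limits} contains the two negative results.

\section{Algebras of functions and graph operations}\label{s:prelim}

We write $\PF(X)$ for the set of partial functions on $X$, viewed as sets of pairs, and $xf$ for the value of $f$ at $x$. An equality such as $xf=yg$ includes the assertion that both sides are defined. Joins in a poset are denoted by $\sum$.

\begin{definition}
An $n$-ary \defn{operation} assigns to each set $X$ a map $\PF(X)^n\to\PF(X)$, in a way that commutes with bijections between sets. A \defn{signature} $\tau$ is a set of operations, each also serving as its own symbol. A \defn{representation} of a $\tau$-algebra is an embedding into $(\PF(X),\tau)$ for some set $X$, called the \defn{base}. The class of representable $\tau$-algebras is $\Rep(\tau)$. A sentence is \defn{valid} if it holds throughout this class.
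\end{definition}

The base may be empty, so one-element algebras are representable. We use the following standard operations.
\begin{itemize}
\item \defn{Composition} is given by $x(f\compo g)=(xf)g$, \defn{intersection} is written $f\cdot g$, and $1$ is the \defn{identity} on $X$.
\item The \defn{domain} $\D(f)$, \defn{range} $\R(f)$, and \defn{antidomain} $\A(f)$ are the restrictions of $1$ to the domain of $f$, the image of $f$, and the complement of the domain of $f$.
\item \defn{Override} is given by $f\sqcup g=f\cup(\A(f)\compo g)$.
\end{itemize}
With $\A$ and $\compo$ we can define the empty function $0=\A(f)\compo f$, and also $1$ and $\D$. We abbreviate $a\cdot b=a$ by $a\le b$, and we put $a\tie b\coloneqq\D(a\cdot b)$. A \defn{test} is an element $p\le1$. A test in $\PF(X)$ is \defn{true} at $x$ if $xp$ is defined. So $a\tie b$ is true at $x$ exactly when $xa=xb$.

\begin{definition}
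A \defn{graph} $G$ consists of a finite set $V$ of vertices, a finite set $E$ of edges, where the edge $e$ has source $e^-$ and target $e^+$, and two vertices $r$ and $o$, the \defn{root} and the \defn{output}. Loops and parallel edges are allowed. We require that there is a directed path, possibly empty, from $r$ to $o$, and that every vertex other than $r$ lies on an edge. We put $|G|\coloneqq|V|+|E|$. Connectedness and components refer to the underlying undirected graph.

Given labels $\bar f=(f_e)_{e\in E}$ in $\PF(X)$, a \defn{match} of $(G,\bar f)$ is a map $h\colon V\to X$ such that $h(e^-)f_e=h(e^+)$ for every edge $e$. It is \defn{rooted at} $h(r)$. The \defn{graph operation} determined by $G$ is
\[\Omega_G(\bar f)\coloneqq\{(h(r),h(o))\mid h\text{ is a match of }(G,\bar f)\}.\]
\end{definition}

We write $T_G(\bar f)$ for the term $\D(\Omega_G(\bar f))$, which tests for the existence of a match. If $e_1,\dots,e_m$ is a shortest directed path from $r$ to $o$, then
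\begin{equation}\label{e:path}
\Omega_G(\bar f)=T_G(\bar f)\compo f_{e_1}\compo\cdots\compo f_{e_m}.
\end{equation}
In particular, $\Omega_G(\bar f)$ is a partial function. A match uses exactly one pair from each argument, so $\Omega_G$ distributes over arbitrary unions in each argument.

\begin{example}
Composition is given by a path of length two, intersection by two parallel edges, and identity by a single vertex. Domain and range are given by a single edge, with $r=o$ at its source and its target respectively. Fixset, domain restriction, and range restriction are graph operations too. A disconnected graph gives the test `$f$ is nonempty'.

A cycle of $2m$ edges with alternating directions gives, after repeating arguments, the test $(f^{-1}\compo g)^m\cap 1$. By the proofs in \cite[Section~4]{BCMV}, no finite set of first-order definable operations generates all of these tests. Our results therefore concern infinitely many signatures of different expressive power.
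\end{example}

An operation is \defn{existential positive} if it is defined by a formula $\varphi(x,y)$ built from equalities and atoms $(u,v)\in f_i$ using finite conjunctions, finite disjunctions, and $\exists$. The formula is \defn{primitive positive} if it has no disjunctions.

\begin{proposition}\label{p:ep}
Every existential positive operation is a finite union of operations of the form $\Omega_G((f_{i(e)})_{e\in E})$. An operation defined by a primitive positive formula in which each argument occurs exactly once is a graph operation.
\end{proposition}

\begin{proof}
Write the definition as a disjunction of primitive positive formulas, and consider one of them. Take its variables, modulo the stated equalities, as vertices, with an edge labelled $i$ for each atom involving $f_i$. Let $r$ and $o$ be the classes of $x$ and $y$. Repeatedly identify the targets of equally labelled edges that have the same source. This does not alter the meaning of the formula on partial functions, and it does nothing if each label occurs once.

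Now glue two copies of the resulting digraph along the set of vertices reachable from $r$. No edge leaves that set, so the edges with a given label still form a partial function. The operation, applied to these functions, relates $r$ to both copies of $o$. Hence the copies coincide, and $o$ is reachable from $r$. Deleting isolated vertices other than $r$ gives the required graph.
\end{proof}

\begin{definition}
Let $\beta\coloneqq\{\compo,\cdot,1,\D\}$. A \defn{graph signature} is a set $\sigma$ of graph operations that includes $\beta$. We fix a graph for each member of $\sigma$, using the graphs above for $\beta$ and $\R$, and call these the graphs of $\sigma$.
\end{definition}

\begin{theorem}[\cite{DT,JS03,JS11}; see {\cite[Section~3]{HJM}}]\label{t:base}
Each of $\Rep(\beta)$, $\Rep(\beta\cup\{\A\})$, and $\Rep(\beta\cup\{\A,\sqcup\})$ is axiomatised by finitely many equations.
\end{theorem}

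The first case is usually stated without $1$. To include it, add $1\compo a=a\compo1=a$. Then $\D(1)=1$, and we may cut the base down to the domain of $1$. For the last case one adds
\begin{equation}\label{e:override}
\D(a)\compo(a\sqcup b)=a,\qquad \A(a)\compo(a\sqcup b)=\A(a)\compo b.
\end{equation}
These equations force every representation of the $(\beta\cup\{\A\})$-reduct to represent $\sqcup$ correctly.

In an algebra with representable $\beta$-reduct, the tests form a meet-semilattice with top $1$, on which $\compo$ and $\cdot$ agree. By a \defn{filter} we mean a filter of this semilattice, possibly improper. If the $(\beta\cup\{\A\})$-reduct is representable, the tests form a Boolean algebra with complement $\A$, whose join we denote by $+$. We use valid universal laws of these reducts without comment.

\section{Finite axiomatisation for graph signatures}\label{s:main}

In this section we prove our main result.

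\begin{theorem}\label{t:main}
Let $\sigma$ be a graph signature, and let $\tau$ be $\sigma$, $\sigma\cup\{\A\}$, or $\sigma\cup\{\A,\sqcup\}$.
\begin{enumerate}[(a)]
\item If $\sigma$ is finite, then $\Rep(\tau)$ is axiomatised by finitely many universal sentences, computable from the graphs of $\sigma$. If in addition these graphs are connected, then $\Rep(\tau)$ is a finitely based variety.
\item For arbitrary $\sigma$, a $\tau$-algebra is representable if and only if every reduct obtained by discarding all but at most two of the operations in $\sigma\setminus\beta$ is representable.
\end{enumerate}
\end{theorem}

We will start from a set on which the algebra acts correctly for $\beta$. Whenever a test $T_H(\bar f)$ is true at a point, we attach a match of $(H,\bar f)$ there. The difficulty is that this also creates unintended matches, of any of the graphs, running through both old and new points. We must show that the algebra already predicts all of them.

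\subsection{The axioms}

First we need terms that impose tests on the vertices of a graph $G$. For each vertex $v\ne r$, fix one end of one edge lying at $v$. Given labels $\bar f$ and a tuple of tests $\bar p=(p_v)_{v\in V}$, compose the label of that edge with $p_v$, on the left if the chosen end is its source and on the right if it is its target. Do this for every $v\neq r$, call the new labels $\bar f'$, and define
\[T_G[\bar f\mid\bar p]\coloneqq p_r\compo T_G(\bar f').\]
Each $p_v$ occurs exactly once in this term. We say that a match $h$ \defn{satisfies} $\bar p$ if $p_v$ is true at $h(v)$ for all $v$. In $\PF(X)$, the test $T_G[\bar f\mid\bar p]$ is true at $x$ exactly when some match of $(G,\bar f)$ rooted at $x$ satisfies $\bar p$.

Tuples of tests are multiplied coordinatewise, and $q^{(v)}$ is the tuple with $q$ at $v$ and $1$ elsewhere. In equations, a variable for a test is shorthand for $\D(y)$, with $y$ an ordinary variable.

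Fix a sufficiently large integer $\kappa$. Call an equation or inequality \defn{short} if, for some graphs $G,H$ of $\sigma$, possibly equal, it is written in the signature $\beta\cup\{\Omega_G,\Omega_H\}$ and has at most $\kappa(|G|+|H|)^3$ symbols. The only short laws we use are \eqref{e:path} and the instances of \eqref{e:mono}--\eqref{e:outside} described below. Each has $O((|G|+|H|)^3)$ symbols, with an absolute implied constant, so one $\kappa$ serves for all signatures.

The axioms are as follows.
\begin{enumerate}[label=(Ax.\arabic*),leftmargin=*]
\item\label{ax1} The equations of Theorem~\ref{t:base} for $\tau\cap(\beta\cup\{\A,\sqcup\})$.
\item\label{ax2} All short valid equations.
\item\label{ax3} For each graph $G$ of $\sigma$ and each component $K$ of $G$ not containing the root, the universal closure of
\[E_K(\bar f)=1\quad\text{or}\quad E_K(\bar f)\le a.\]
Here $E_K(\bar f)$ is $T_G(\bar f)$ with all labels outside $K$ replaced by $1$.
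\item\label{ax4} If $\A\in\tau$, then for each graph $G$ of $\sigma$ and each vertex $v$,
\begin{gather*}
T_G[\bar f\mid0^{(v)}]=0,\\
T_G[\bar f\mid\bar p]\le T_G[\bar f\mid\bar p\cdot q^{(v)}]+T_G[\bar f\mid\bar p\cdot\A(q)^{(v)}].
\end{gather*}
\end{enumerate}
These are all valid. For \ref{ax3}, note that $E_K(\bar f)$ is the identity if $K$ can be matched somewhere, and is empty otherwise.

From now until the end of the proof of Theorem~\ref{t:main}, let $\cA$ be a $\tau$-algebra satisfying the axioms. When we call an inequality between expressions in named elements of $\cA$ short and valid, we mean the formal inequality obtained by reading the names as distinct variables. It then holds in $\cA$, by \ref{ax2}. A first example is
\begin{equation}\label{e:mono}
T_G[\bar f\mid\bar p\cdot\bar q]\le T_G[\bar f\mid\bar p].
\end{equation}

\subsection{Actions and types}\label{ss:actions}

\begin{definition}
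An \defn{$\cA$-set} is a set $M$ together with a $\beta$-homomorphism $\cA\to\PF(M)$. We write $xa$ for the value at $x$ of the image of $a$. The \defn{type} of $x\in M$ is the filter $\tp(x)$ of tests true at $x$. A subset of $M$ is \defn{closed} if it contains $xa$ whenever it contains $x$ and $xa$ is defined. The least closed subset containing $x$ is $\gen x\coloneqq\{xa\mid\D(a)\in\tp(x)\}$.
\end{definition}

The value at $x$ of an operation of $\beta$ can be computed within any closed subset containing $x$. So closed subsets of $\cA$-sets are $\cA$-sets. Conversely, a set carrying partial functions indexed by $\cA$ is an $\cA$-set as soon as it is covered by closed subsets that are $\cA$-sets.

If $\tp(x)=F$, then $xa$ is defined exactly when $\D(a)\in F$, and $xa=xb$ exactly when $a\tie b\in F$. When $xa$ is defined, its type is
\[Fa\coloneqq\{q\le1\mid\D(a\compo q)\in F\}.\]
If $x$ and $y$ have the same type, it follows that $xa\mapsto ya$ is an isomorphism $\gen x\to\gen y$.

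The next lemma is standard. Like the preceding remarks, it uses only that the $\beta$-reduct of $\cA$ is representable.

\begin{lemma}\label{l:cyclic}
For every filter $F$, there is an $\cA$-set $\gen F$ generated by a point $x_F$ of type $F$.
\end{lemma}

\begin{proof}
On $\{a\mid\D(a)\in F\}$, the relation $a\tie b\in F$ is an equivalence, because $(a\tie b)\cdot(b\tie c)\le a\tie c$. Let $\gen F$ be the set of classes. Put $[a]c\coloneqq[a\compo c]$ when $\D(a\compo c)\in F$, and leave it undefined otherwise. This is well-defined, because $(a\tie b)\cdot\D(a\compo c)\le(a\compo c)\tie(b\compo c)$.

Clearly $1$ is preserved. Composition is preserved since $\D(a\compo b\compo c)\le\D(a\compo b)$. Intersection is preserved since $a\compo(b\cdot c)=(a\compo b)\cdot(a\compo c)$ and $(b\cdot c)\tie b=b\tie c$ are valid. Domain is preserved since
\[\D(a\compo\D(b))=\D(a\compo b)=(a\compo\D(b))\tie a.\]
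The point $x_F\coloneqq[1]$ generates $\gen F$ and has type $F$.
\end{proof}

\begin{definition}
An $\cA$-set is \defn{sound} if, for every graph $G$ of $\sigma$, all labels $\bar g$ from $\cA$, and every match $h$ of $(G,\bar g)$ in it, we have $T_G(\bar g)\in\tp(h(r))$. It is \defn{saturated} if, conversely, $T_G(\bar g)\in\tp(x)$ always implies that there is a match of $(G,\bar g)$ rooted at $x$.
\end{definition}

If a match $h$ in a sound $\cA$-set satisfies $\bar p$, then $T_G[\bar g\mid\bar p]\in\tp(h(r))$, by soundness applied to the modified labels.

\begin{lemma}\label{l:start}
Every $\gen F$ is sound.
\end{lemma}

\begin{proof}
Let $h$ be a match of $(G,\bar g)$, and write $h(u)=x_Fa_u$ for each vertex $u$. The inequality
\begin{equation}\label{e:start}
\D(a_r)\cdot\prod_{e\in E}\bigl((a_{e^-}\compo g_e)\tie a_{e^+}\bigr)\le\D(a_r\compo T_G(\bar g))
\end{equation}
is short and valid. Its left side belongs to $F$, so $T_G(\bar g)\in Fa_r=\tp(h(r))$.
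\end{proof}

\subsection{Witnesses}\label{ss:witnesses}

Fix a filter $F$, a graph $H$ of $\sigma$ with vertex set $V_H$ and root $r_H$, and labels $\bar f$ from $\cA$ such that $T_H(\bar f)\in F$. We construct an $\cA$-set containing a match of $(H,\bar f)$ whose root has type $F$. We begin by choosing the types of the other vertices.

\begin{definition}
A family $(F_v)_{v\in V_H}$ of filters is \defn{admissible} for $(F,H,\bar f)$ if $T_H[\bar f\mid\bar p]\in F$ for every $\bar p\in\prod_vF_v$.
\end{definition}

The constant family $\{1\}$ is admissible, and so is the union of a nonempty chain of admissible families. By Zorn's lemma there is a maximal admissible family. Let $(F_v)$ be any such family.

\begin{lemma}\label{l:maximal}
Let $q$ be a test and $v\in V_H$.
\begin{enumerate}[(a)]
\item\label{i:max} If $T_H[\bar f\mid\bar p\cdot q^{(v)}]\in F$ for all $\bar p\in\prod_uF_u$, then $q\in F_v$.
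\item\label{i:infer} Suppose that $\bar\gamma\in\prod_uF_u$ and that, for all tuples $\bar p$ of tests,
\begin{equation}\label{e:infer}
T_H[\bar f\mid\bar p\cdot\bar\gamma]\le T_H[\bar f\mid\bar p\cdot q^{(v)}].
\end{equation}
Then $q\in F_v$.
\item\label{i:edge} We have $F_{r_H}=F$. For every edge $e$, we have $\D(f_e)\in F_{e^-}$ and $F_{e^+}=F_{e^-}f_e$.
\end{enumerate}
\end{lemma}

We always apply \ref{i:infer} in the same way. If $\bar\gamma$ and $q$ are expressions such that, for partial functions, every match $k$ of $(H,\bar f)$ satisfying $\bar\gamma$ has $q$ true at $k(v)$, then \eqref{e:infer} is valid. It then suffices that \eqref{e:infer} be short.

\begin{proof}
For \ref{i:max}, replace $F_v$ by the filter generated by $F_v\cup\{q\}$. By \eqref{e:mono} the family remains admissible, so it has not changed. Part \ref{i:infer} follows, because the left side of \eqref{e:infer} lies in $F$ whenever $\bar p\in\prod_uF_u$.

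For \ref{i:edge}, we have $T_H[\bar f\mid\bar p\cdot q^{(r_H)}]=q\cdot T_H[\bar f\mid\bar p]$. This gives $F\subseteq F_{r_H}$ by \ref{i:max}, and $F_{r_H}\subseteq F$ by admissibility. In any match $k$, a test $q$ is true at $k(e^+)$ if and only if $\D(f_e\compo q)$ is true at $k(e^-)$. Two short instances of \eqref{e:infer} therefore show that $q\in F_{e^+}$ if and only if $\D(f_e\compo q)\in F_{e^-}$. The case $q=1$ gives $\D(f_e)\in F_{e^-}$.
\end{proof}

Form the disjoint union of the $\cA$-sets $\gen{F_v}$, for $v\in V_H$, and write $x_v$ for the generator of the summand with index $v$. By Lemma~\ref{l:maximal}\ref{i:edge}, the points $x_{e^-}f_e$ and $x_{e^+}$ have the same type. For each edge $e$ and each $c$ with $\D(c)\in F_{e^+}$, call the two points
\[x_{e^-}(f_e\compo c)\qquad\text{and}\qquad x_{e^+}c\]
\defn{linked}. A \defn{zigzag} of length $m\ge0$ is a sequence $\xi_0,\dots,\xi_m$ in which consecutive points are linked, in either order. Let $W$ be the quotient obtained by identifying the ends of every zigzag. If $\xi$ and $\eta$ are linked, then $\xi a$ and $\eta a$ are either both undefined or linked. So the partial functions indexed by $\cA$ descend to $W$.

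Every zigzag can be recorded by tests. Suppose $\xi_0,\dots,\xi_m$ is a zigzag from $x_ua$ to $x_vb$, with $\xi_i$ in the summand with index $v_i$. For $1\le i\le m$, there are an edge $e_i$ and an element $c_i$ such that $\xi_{i-1}=x_{v_{i-1}}b_{i-1}$ and $\xi_i=x_{v_i}a_i$, where $(v_{i-1},b_{i-1})$ and $(v_i,a_i)$ are, in some order,
\[(e_i^-,\ f_{e_i}\compo c_i)\qquad\text{and}\qquad(e_i^+,\ c_i).\]
Put $a_0\coloneqq a$ and $b_m\coloneqq b$. Then $a_i\tie b_i\in F_{v_i}$ for $0\le i\le m$. The \defn{certificate} of the zigzag is the tuple $\bar\gamma\in\prod_wF_w$ given by
\[\gamma_w\coloneqq\prod_{i\,:\,v_i=w}(a_i\tie b_i).\]
We regard it as a tuple of expressions in $a$, $b$, $\bar f$, and the $c_i$, of total length $O(m+|H|)$. Following the zigzag one link at a time proves the next statement.
\begin{enumerate}[label=(C),leftmargin=*]
\item\label{cert} However these names are interpreted as partial functions, every match $k$ of $(H,\bar f)$ that satisfies $\bar\gamma$ has $k(u)a=k(v)b$.
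\end{enumerate}

\begin{lemma}\label{l:witness}
The quotient map is injective on each summand. Consequently $W$ is an $\cA$-set, the map $v\mapsto x_v$ is a match of $(H,\bar f)$ in $W$, and $x_v$ has type $F_v$ in $W$. Any two points identified in $W$ are joined by a zigzag of length less than $|V_H|$.
\end{lemma}

\begin{proof}
Suppose injectivity fails. Among all zigzags whose ends are distinct points of a common summand, take a shortest one, $\xi_0,\dots,\xi_m$. If $m>|V_H|$, then there are $i<j<m$ with $\xi_i$ and $\xi_j$ in the same summand. If these two points are equal, we can delete the segment between them. If not, that segment is itself a shorter example. Hence $m\le|V_H|$.

Write the ends as $x_va$ and $x_vb$, and let $\bar\gamma$ be the certificate. By \ref{cert}, the inequality \eqref{e:infer} is valid for $q=a\tie b$, and it is short. Thus $a\tie b\in F_v$, which says that the ends are equal, a contradiction.

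So $W$ is covered by closed copies of the $\gen{F_v}$, and the second sentence of the lemma follows. Finally, by injectivity, a shortest zigzag between two given points visits each summand at most once.
\end{proof}

\subsection{Attaching a witness}

We keep the notation of Section~\ref{ss:witnesses}. Let $M$ be an $\cA$-set, and let $x\in M$ have type $F$. Glue $W$ to $M$ by identifying $x_{r_H}a$ with $xa$ whenever $\D(a)\in F$. In the resulting set $M'=M\cup W$, both $M$ and $W$ are closed, and $M\cap W=\gen x$. So $M'$ is an $\cA$-set, no type has changed, and there is a match of $(H,\bar f)$ rooted at $x$.

The following lemma is the heart of the proof. Given a match in $M'$, we contract its new part to the point $x$, relabelling the contracted edges by $1$. The result is a match \emph{of the same graph} in $M$. A test placed on the contracted vertices records how to expand them again.

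\begin{lemma}[Contraction lemma]\label{l:contraction}
If $M$ is sound, then so is $M'$.
\end{lemma}

\begin{proof}
Let $G$ be a graph of $\sigma$, with root $r$, and let $h$ be a match of $(G,\bar g)$ in $M'$. Put $n\coloneqq|G|+|H|$. Let $U$ be the set of vertices $u$ of $G$ with $h(u)\notin M$. Let $B$ be the set of vertices outside $U$ that are targets of edges with source in $U$. Since $M$ is closed, no edge enters $U$ from outside. Since $W$ is closed, $h$ maps $B$ into $M\cap W=\gen x$. So for $u\in U\cup B$ we can write
\[h(u)=x_{\nu(u)}a_u,\qquad\text{with $\nu(u)=r_H$ whenever $u\in B$}.\]

\emph{Recording the new part.} For each edge $e$ of $G$ with source in $U$, we have
\[x_{\nu(e^-)}(a_{e^-}\compo g_e)=x_{\nu(e^+)}a_{e^+}\]
in $W$. Take the certificate of a zigzag of length less than $|V_H|$ for this equality. Let $\bar\gamma$ be the product of all these certificates and of the tuples $\D(a_u)^{(\nu(u))}$, for $u\in U\cup B$. Then $\bar\gamma\in\prod_vF_v$, and its total length is $O(n^2)$. By \ref{cert}, the following holds under every interpretation of the names as partial functions.
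\begin{enumerate}[label=($*$),leftmargin=*]
\item\label{star} If $k$ is a match of $(H,\bar f)$ satisfying $\bar\gamma$, then the points $\hat k(u)\coloneqq k(\nu(u))a_u$ are defined for all $u\in U\cup B$, and $\hat k(e^-)g_e=\hat k(e^+)$ for every edge $e$ of $G$ with source in $U$.
\end{enumerate}

\emph{Contracting.} Define new labels and tests on $G$ by
\[
g'_e\coloneqq\begin{cases}
1&\text{if }e^-\in U\text{ and }e^+\in U,\\
a_{e^+}&\text{if }e^-\in U\text{ and }e^+\in B,\\
g_e&\text{if }e^-\notin U,
\end{cases}
\qquad
p'_u\coloneqq\begin{cases}
T_H[\bar f\mid\bar\gamma]&\text{if }u\in U,\\
1&\text{if }u\notin U.
\end{cases}
\]
Let $d\coloneqq T_G[\bar g'\mid\bar p']$, an expression of length $O(n^3)$. Let $h'$ send all of $U$ to $x$ and agree with $h$ elsewhere. Then $h'$ is a match of $(G,\bar g')$ in $M$. It satisfies $\bar p'$, because $T_H[\bar f\mid\bar\gamma]\in F=\tp(x)$ by admissibility. As $M$ is sound, $d\in\tp(h'(r))$.

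\emph{Expanding.} In this paragraph, interpret the names as arbitrary partial functions on some set. Let $l$ be a match of $(G,\bar g')$ satisfying $\bar p'$. On each component $C$ of the subgraph induced on $U$, the map $l$ has a constant value $l_C$. Since $T_H[\bar f\mid\bar\gamma]$ is true at $l_C$, there is a match $k_C$ of $(H,\bar f)$ that is rooted at $l_C$ and satisfies $\bar\gamma$. For any choice of these matches, define
\[l^*(u)\coloneqq\begin{cases}\hat k_C(u)&\text{if $u$ belongs to the component $C$ of $U$},\\ l(u)&\text{if }u\notin U.\end{cases}\]
We claim that $l^*$ is a match of $(G,\bar g)$. An edge with source outside $U$ has both ends outside $U$, and its label is unchanged. An edge with both ends in $U$ lies within one component and is covered by \ref{star}. For an edge $e$ from $u\in C$ to $b\in B$, statement \ref{star} and $\nu(b)=r_H$ give
\[l^*(u)g_e=\hat k_C(b)=l_Ca_b=l(u)g'_e=l(b)=l^*(b).\]
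This proves the claim.

\emph{Conclusion.} Suppose first that $r\notin U$. Then $l^*(r)=l(r)$, so the short inequality
\begin{equation}\label{e:outside}
d\le T_G(\bar g)
\end{equation}
is valid. Since $h'(r)=h(r)$, we obtain $T_G(\bar g)\in\tp(h(r))$.

Suppose instead that $r\in U$. Then $d\in\tp(x)=F_{r_H}$, so $\bar\gamma\cdot d^{(r_H)}\in\prod_vF_v$. Working again with arbitrary partial functions, let $k$ be a match of $(H,\bar f)$ satisfying $\bar\gamma\cdot d^{(r_H)}$. Then there is an $l$ as above rooted at $k(r_H)$, and for the component $C$ containing $r$ we may choose $k_C=k$. The resulting match $l^*$ is rooted at $k(\nu(r))a_r$. Hence the test $q\coloneqq\D(a_r\compo T_G(\bar g))$ is true at $k(\nu(r))$. This shows that the short inequality
\[T_H[\bar f\mid\bar p\cdot\bar\gamma\cdot d^{(r_H)}]\le T_H[\bar f\mid\bar p\cdot q^{(\nu(r))}]\]
is valid. By Lemma~\ref{l:maximal}\ref{i:infer}, we have $q\in F_{\nu(r)}$. That is, $T_G(\bar g)\in F_{\nu(r)}a_r=\tp(h(r))$.
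\end{proof}

\subsection{The representation}

We state the outcome of the construction in a form that controls the types, since we will use it for three different sets of filters.

\begin{proposition}\label{p:construction}
Let $\mathcal F$ be a set of filters with the following properties.
\begin{enumerate}[label=(F.\arabic*),leftmargin=*]
\item\label{f1} If $\D(a)\in F\in\mathcal F$, then $Fa\in\mathcal F$.
\item\label{f2} If $H$ is a graph of $\sigma$ and $T_H(\bar f)\in F\in\mathcal F$, then some maximal admissible family for $(F,H,\bar f)$ consists of members of $\mathcal F$.
\item\label{f3} If $p$ and $q$ are tests with $p\nleq q$, then some member of $\mathcal F$ contains $p$ and not $q$.
\end{enumerate}
Then the $\sigma$-reduct of $\cA$ has a representation in which the type of every point belongs to $\mathcal F$.
\end{proposition}

\begin{proof}
Let $F\in\mathcal F$. The $\cA$-set $\gen F$ is sound by Lemma~\ref{l:start}, and its types lie in $\mathcal F$ by \ref{f1}. Given any sound $\cA$-set with types in $\mathcal F$, well-order the triples $(x,H,\bar f)$ with $T_H(\bar f)\in\tp(x)$. Attach a witness for each in turn, using a family supplied by \ref{f2}, and take unions at limit stages. Soundness is preserved at successor stages by Lemma~\ref{l:contraction}, and at limit stages because matches are finite. The types remain in $\mathcal F$. Repeating the whole process $\omega$ times extends $\gen F$ to a sound and saturated $\cA$-set $M_F$ with types in $\mathcal F$.

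Let $X$ be the disjoint union of the $M_F$, over those $F\in\mathcal F$ that omit at least one test, and let $\theta\colon\cA\to\PF(X)$ be the resulting $\beta$-homomorphism. If $a\nleq b$, then $\D(a)\nleq a\tie b$. By \ref{f3}, there is then a point at which $\D(a)$ is true and $a\tie b$ is not. So $\theta$ is injective.

Clearly $X$ is saturated. For soundness, take a match of $(G,\bar g)$ rooted in $M_F$. Each component of $G$ is mapped into a single summand. Let $K$ be a component not containing the root. Any summand $M_{F'}$ is sound and saturated, so $K$ can be matched in $M_{F'}$ if and only if $E_K(\bar g)\in F'$. Since $F'$ omits some test, \ref{ax3} shows that this holds if and only if $E_K(\bar g)=1$. That condition is independent of $F'$. We can therefore move every such component into $M_F$, and apply the soundness of $M_F$.

Soundness and saturation say that $\theta(T_G(\bar g))=T_G(\theta(\bar g))$ for every graph $G$ of $\sigma$. By \eqref{e:path}, the map $\theta$ preserves $\Omega_G$.
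\end{proof}

\begin{lemma}\label{l:ultra}
Suppose $\A\in\tau$, and let $F$ be an ultrafilter. Then $Fa$ is an ultrafilter whenever $\D(a)\in F$. The members of any admissible family for $(F,H,\bar f)$ are proper, and those of a maximal one are ultrafilters.
\end{lemma}

\begin{proof}
For each test $q$, the tests $\D(a\compo q)$ and $\D(a\compo\A(q))$ are disjoint and have join $\D(a)$. This proves the first assertion. Properness follows from the first law in \ref{ax4}. Suppose the family is maximal and neither $q$ nor $\A(q)$ belongs to $F_v$. By Lemma~\ref{l:maximal}\ref{i:max} and \eqref{e:mono}, there is a single $\bar p\in\prod_uF_u$ such that neither $T_H[\bar f\mid\bar p\cdot q^{(v)}]$ nor $T_H[\bar f\mid\bar p\cdot\A(q)^{(v)}]$ belongs to $F$. The second law in \ref{ax4} then gives $T_H[\bar f\mid\bar p]\notin F$, contradicting admissibility.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
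If $\tau=\sigma$, apply Proposition~\ref{p:construction} to the set of all filters. If $\A\in\tau$, apply it to the set of all ultrafilters, as Lemma~\ref{l:ultra} permits. Exactly one of the tests $\D(a)$ and $\A(a)$ is then true at each point, so $\A$ is correctly represented. If $\sqcup\in\tau$, it too is correctly represented, by \eqref{e:override}. Thus \ref{ax1}--\ref{ax4} axiomatise $\Rep(\tau)$.

Each axiom mentions at most two operations of $\sigma\setminus\beta$, which proves (b). If $\sigma$ is finite, there are finitely many axioms up to renaming variables. If the graphs are connected, then \ref{ax3} is empty and all the axioms are equations.

For computability, it suffices to decide the validity of inequalities $s\le t$ between $\sigma$-terms. Suppose a pair belongs to the value of $s$ and not to that of $t$. Restrict the base and the functions to the points of the nested matches that witness membership in $s$. The result is still a counterexample, since $t$ is defined by an existential positive formula. Its size is bounded computably in terms of $s$, so a finite search decides validity.
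\end{proof}

As a consequence, the counterpart for partial functions of the finitisation problem of algebraic logic has a positive answer for all existential positive operations.

\begin{corollary}\label{c:finitisation}
Every finite set of existential positive operations is included in a finite set $\rho\supseteq\beta$ of existential positive operations such that $\Rep(\rho\cup\{\A\})$ and $\Rep(\rho\cup\{\A,\sqcup\})$ are finitely axiomatisable.
\end{corollary}

\begin{proof}
By Proposition~\ref{p:ep}, each given operation $\Omega$ is a union of terms $t_1,\dots,t_m$ in graph operations. Let $\sigma$ consist of $\beta$ and all the graph operations involved, and let $\rho$ consist of $\sigma$ and the given operations. To the axioms of Theorem~\ref{t:main}, add for each $\Omega$ the valid laws $t_i\le\Omega(\bar f)$ and $\A(t_1)\compo\cdots\compo\A(t_m)\compo\Omega(\bar f)=0$. In any representation of the $(\sigma\cup\{\A\})$-reduct, these force $\Omega(\bar f)$ to be represented by the union of the $t_i$.
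\end{proof}

\section{Complete representation and compatible completion}\label{s:complete}

In this section, $\sigma$ is a graph signature and $\cA$ is a $(\sigma\cup\{\A\})$-algebra. The two basic operations of \cite{BM1,BM2} are then available, as $a-b\coloneqq\A(a\cdot b)\compo a$ and $a\rest b\coloneqq\D(a)\compo b$. Conversely, $\A(a)=1-\D(a)$ is valid.

\begin{definition}
A representation $\theta$ of $\cA$ is \defn{complete} if $\theta(\sum S)=\bigcup_{s\in S}\theta(s)$ whenever $\sum S$ exists. An operation of $\cA$ is \defn{completely additive} if it preserves all existing joins in each argument separately. The algebra is \defn{atomic} if below each nonzero element there is an \defn{atom}, that is, a minimal nonzero element. An \defn{atomic test} is a test that is an atom.
\end{definition}

It is equivalent to require that a complete representation turn existing nonempty meets into intersections \cite[Section~6]{BM1}.

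\begin{theorem}\label{t:complete}
The following are equivalent.
\begin{enumerate}[(a)]
\item\label{ca} $\cA$ is completely representable.
\item\label{cb} $\cA$ is representable and atomic, and every operation in $\sigma$ is completely additive on $\cA$.
\item\label{cc} $\cA$ is representable, and for each graph $G$ of $\sigma$ the following holds. If $p$ is a test and $p\cdot T_G(\bar f)\ne0$, then there is a tuple $\bar q$ of atomic tests with $q_r\le p$ and $T_G[\bar f\mid\bar q]\ne0$.
\end{enumerate}
In particular, for finite $\sigma$ the completely representable algebras are axiomatised by a single $\forall\exists\forall$ sentence.
\end{theorem}

\begin{proof}
For \ref{ca} $\Rightarrow$ \ref{cb}, atomicity follows from \cite[Theorem~6.16]{BM1}, which says that a $\{-,\rest\}$-algebra is completely representable if and only if it is representable and atomic. Complete additivity holds because joins are represented as unions and graph operations distribute over unions.

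For \ref{cb} $\Rightarrow$ \ref{cc}, note that every test $p$ is the join, in the Boolean algebra of tests, of the atomic tests below it. This is also their join in $\cA$, because an upper bound $c$ can be replaced by the test $c\cdot p$. The term $T_G[\bar f\mid\bar q]$ is built from operations of $\sigma$ and contains each $q_v$ once, so it is completely additive in each $q_v$. Starting from $T_G[\bar f\mid p^{(r)}]\ne0$, we can therefore replace the coordinates, one at a time, by atomic tests below them while keeping the value nonzero.

For \ref{cc} $\Rightarrow$ \ref{ca}, let $\mathcal F$ be the set of ultrafilters that contain an atomic test. We check the hypotheses of Proposition~\ref{p:construction}. Condition \ref{cc} for the graph of $1$ says that each nonzero test lies above an atomic test, which gives \ref{f3}.

Let $F\in\mathcal F$ be generated by the atomic test $p$, and suppose $T_H(\bar f)\in F$. Condition \ref{cc} gives atomic tests $\bar q$ with $0\ne T_H[\bar f\mid\bar q]\le p$, so $T_H[\bar f\mid\bar q]=p$. The ultrafilters generated by the $q_v$ thus form an admissible family. It is maximal, since admissible families consist of proper filters. This gives \ref{f2}. Taking for $H$ the graph of $\D$, we find that if $\D(a)\in F$, then $\D(a\compo q)\in F$ for some atomic test $q$. The ultrafilter $Fa$ contains $q$, which gives \ref{f1}.

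We obtain a representation $\theta$ with an atomic test true at every point. It represents $\A$ correctly, since the types are ultrafilters. Suppose that $c=\sum S$, and that $(x,y)$ belongs to $\theta(c)$ but to no $\theta(s)$ with $s\in S$. Let $p$ be the atomic test true at $x$. For $s\in S$, we have $s\le c$, so $xs$ is undefined, and hence $p\cdot\D(s)=0$. Thus $\A(p)\compo c$ is an upper bound of $S$. Then $c\le\A(p)\compo c$, although $xc$ is defined and $x\A(p)$ is not. This contradiction shows that $\theta$ is complete.

The last assertion follows from \ref{cc} and Theorem~\ref{t:main}, as being an atomic test is a universal property.
\end{proof}

By \eqref{e:override}, the theorem remains true if $\sqcup$ is added. The case $\sigma=\beta$ is due to McLean \cite{McL17}. Adding range, we obtain the axiomatisation asked for in \cite[Section~5]{BM2}. It turns out that range requires no additivity condition of its own.

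\begin{corollary}\label{c:range}
A $\{\compo,\cdot,\A,\R\}$-algebra is completely representable if and only if it is representable, it is atomic, and $a\compo\sum S=\sum_{s\in S}(a\compo s)$ whenever $\sum S$ exists. These algebras are axiomatised by a single $\forall\exists\forall$ sentence.
\end{corollary}

\begin{proof}
Take $\sigma=\beta\cup\{\R\}$. By Theorem~\ref{t:complete}, we need only derive \ref{cc} from the stated conditions. Fix any representation, and call a point \emph{good} if an atomic test is true there. Every nonzero test is true at some good point.

Suppose the atomic test $p$ is true at $x$ and $xa$ is defined. Then $0\ne p\compo a=\sum_q(p\compo a\compo q)$, where $q$ ranges over the atomic tests. So $p\le\D(a\compo q)$ for some such $q$, and $xa$ is good.

Now let $p\cdot T_G(\bar f)\ne0$. There is a match consisting of good points, with $p$ true at its root. Indeed, for the graphs of $\beta$ every vertex is reachable from the root, so we start from a good point at which $p\cdot T_G(\bar f)$ is true. For $\R(f)$, we start from a good point at which $\D(f\compo p)$ is true. The atomic tests true at the points of this match witness \ref{cc}.
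\end{proof}

In the terminology of \cite{BM2}, Theorem~\ref{t:complete} says that a representable algebra is completely representable exactly when it is an object of $\mathbf{AtRepAlg}(\sigma)$. (Graph operations preserve compatibility, since they are order preserving and compatible partial functions have a common extension.) The \defn{compatible completion} of such an object is its extension in that category in which every pairwise-compatible set has a join and every element is a join of original elements. It is unique up to isomorphism \cite[Section~5]{BM2}. The next result shows that it respects the concrete meaning of the operators.

\begin{corollary}\label{c:completion}
If $\cA$ is completely representable, then so is its compatible completion.
\end{corollary}

\begin{proof}
Let $\theta$ be a complete representation on $X$, and let $\cC$ consist of the partial functions that are unions of members of $\theta[\cA]$. Then $\cC$ is closed under the operations of $\sigma$, since they distribute over unions. The atomic tests partition $X$, and the domain of each member of $\cC$ is a union of blocks. So $\cC$ is closed under $\A$.

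The subsets of $\cC$ that have a join are precisely the pairwise-compatible ones, and the join is the union. Thus the inclusion of $\cC$ in $\PF(X)$ is a complete representation, and $\theta\colon\cA\to\cC$ is the compatible completion.
\end{proof}

\section{Representation on finite sets}\label{s:finite}

A signature has the \defn{finite representation property} if each of its finite representable algebras has a representation on a finite base. For signatures drawn from the standard list, this property was studied in \cite{HJM,MM}. Those papers also treat operations outside our scope, such as maximum iterate, and give explicit bounds. Our general result rests on the following theorem.

Recall that in the \defn{guarded fragment} of relational first-order logic with equality, quantifiers occur only in the forms $\exists\bar y(\alpha\wedge\psi)$ and $\forall\bar y(\alpha\to\psi)$, where the atom $\alpha$ contains all the free variables of $\psi$.

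\begin{theorem}[B\'ar\'any, Gottlob, and Otto {\cite[Section~1.3]{BGO}}]\label{t:bgo}
Let $\varphi$ be a guarded sentence, and let $\chi$ be a finite disjunction of existentially closed conjunctions of relational atoms. If $\varphi\wedge\neg\chi$ has a model, then it has a finite model, of size bounded computably in terms of $\varphi$ and $\chi$.
\end{theorem}

The guarded fragment cannot say that a relation is a function. We get around this by replacing each point with the tuple of all the points it generates. The functions then become projections of tuples.

\begin{theorem}\label{t:finite}
Let $\tau$ be a finite signature that contains composition, and each of whose operations is given by a term in graph operations, $\A$, and $\sqcup$. Then $\tau$ has the finite representation property, with a computable bound on the size of the base. Hence representability of finite $\tau$-algebras is decidable.
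\end{theorem}

By Proposition~\ref{p:ep}, the signature may contain any existential positive operations. It need not contain intersection, domain, or antidomain.

\begin{proof}
Let $\cA$ be a finite $\tau$-subalgebra of $\PF(X)$, with $X$ nonempty. Evaluate the defining terms at all tuples from $\cA$. Let $\mathcal I$ be the finite set of pairs $(G,\bar f)$ for which $\Omega_G(\bar f)$ is computed during these evaluations, and let $Q\coloneqq\{T_G(\bar f)\mid(G,\bar f)\in\mathcal I\}$.

\emph{A finite algebra containing the intermediate values.} The set $S\coloneqq\cA\cup\{1\}$ is a finite monoid. Write $x\approx y$ if $x$ and $y$ agree on all the tests $a\tie b$ and $\D(a\compo q)$, for $a,b\in S$ and $q\in Q$. There are finitely many classes. Since $S$ is closed under composition, each $a\in S$ is either nowhere defined on a given class or maps the whole class into a single class.

Let $\cB$ consist of the partial functions whose restriction to each class is empty or is the restriction of a member of $S$. Then $\cB$ is finite, includes $S\cup Q$, and is closed under $\beta\cup\{\A,\sqcup\}$. By \eqref{e:path} and induction on terms, it contains all the values arising in our evaluations.

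It now suffices to find a finite $\cB$-set in which the types are exactly the ultrafilters of $\cB$, and in which, for each $(G,\bar f)\in\mathcal I$, the element $T_G(\bar f)$ of $\cB$ is true exactly at the roots of matches of $(G,\bar f)$. Such a $\cB$-set is a representation of $\cB$ for $\beta\cup\{\A,\sqcup\}$. By induction on the defining terms, it restricts to a $\tau$-representation of $\cA$.

\emph{Encoding by tuples.} For each ultrafilter $F$ of $\cB$, the $\cB$-set $\gen F$ of Lemma~\ref{l:cyclic} is finite. Take a relation symbol $P_F$ whose argument places are indexed by $\gen F$. If $\xi$ is a tuple indexed by $\gen F$ and $\D(a)\in F$, define a tuple $\xi a$ indexed by $\gen{Fa}$ by
\[(\xi a)(x_{Fa}c)\coloneqq\xi(x_F(a\compo c)).\]
Consider the finitely many guarded sentences expressing the following.
\begin{enumerate}[(i)]
\item\label{g1} Each $P_F$ is nonempty.
\item\label{g2} If $\xi\in P_F$, then the entries of $\xi$ are distinct, and $\xi a\in P_{Fa}$ for every $a$ with $\D(a)\in F$.
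\end{enumerate}
For a model $N$ of these, let $M(N)\coloneqq\{(F,\xi)\mid\xi\in P_F\}$. Put $(F,\xi)a\coloneqq(Fa,\xi a)$ if $\D(a)\in F$, and leave it undefined otherwise. The map $x_Fa\mapsto(F,\xi)a$ takes $\gen F$ onto a closed subset of $M(N)$, and respects both the action and its definedness. It is injective, because the entry of $\xi a$ at $x_{Fa}$ is $\xi(x_Fa)$. So $M(N)$ is a $\cB$-set, and $(F,\xi)$ has type $F$.

The statement that $(F,\xi)$ is the root of a match of $(G,\bar f)$ in $M(N)$ is expressed in $N$ by a finite disjunction $\psi_{F,G,\bar f}(\xi)$ of primitive positive formulas. There is one disjunct for each family $(F_v)$ of ultrafilters with $F_r=F$ and with $\D(f_e)\in F_{e^-}$ and $F_{e^+}=F_{e^-}f_e$ for every edge $e$. It asserts that there are tuples $\xi_v\in P_{F_v}$ with $\xi_r=\xi$ and with $\xi_{e^+}=\xi_{e^-}f_e$ for every $e$. For each $(G,\bar f)\in\mathcal I$ and each $F$, add the appropriate one of the following sentences.
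\begin{enumerate}[(i),start=3]
\item\label{g3} If $T_G(\bar f)\in F$, the sentence $\forall\xi\,(P_F(\xi)\to\psi_{F,G,\bar f}(\xi))$.
\item\label{g4} If $T_G(\bar f)\notin F$, the sentence $\neg\exists\xi\,(P_F(\xi)\wedge\psi_{F,G,\bar f}(\xi))$.
\end{enumerate}
A finite model $N$ of \ref{g1}--\ref{g4} gives the required $\cB$-set $M(N)$.

\emph{Finding a finite model.} There is a model with universe $X$. Namely, let $P_F$ consist of the tuples $x_Fa\mapsto xa$, for $x\in X$ of type $F$. As $\cB$ is finite, every ultrafilter is the type of a point, and the associated $\cB$-set is isomorphic to $X$.

In \ref{g3}, guard each existential block by an atom containing all its variables, using a fresh relation symbol. The new sentences imply the old ones, and they hold in our model when the fresh symbols denote full relations. The conjunction of the sentences \ref{g4} has the form $\neg\chi$ required by Theorem~\ref{t:bgo}, once equalities are eliminated by identifying variables. That theorem now supplies a finite model.

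The sizes of $\cB$ and of all the sentences are bounded computably in terms of $|\cA|$. Hence so is the size of $M(N)$, and representability can be decided by a finite search.
\end{proof}

\section{Disjunctions and inequalities}\label{s:limits}

In this section we show that neither Theorem~\ref{t:main} nor Corollary~\ref{c:finitisation} extends to the next natural class of operations. We begin by showing that the enlargement in Corollary~\ref{c:finitisation} cannot be omitted.

\begin{proposition}\label{p:disjunction}
There are existential positive operations $\Omega_\vee$ and $\Omega_\wedge$ such that $\Rep(\beta\cup\{\A,\Omega_\vee,\Omega_\wedge\})$ is not finitely axiomatisable.
\end{proposition}

\begin{proof}
Let $\delta(f,g)$ say that the domains of $f$ and $g$ meet, and let $\mu(f,g)$ say that their images meet. Let $\lambda(f,g,f',g')$ say that one of the four arguments has a fixed point, or two of them have nonempty intersection. For $*\in\{\vee,\wedge\}$, let $\Omega_*(f,g,f',g')$ be $1$ if
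\[\lambda(f,g,f',g')\ \vee\ \bigl(\delta(f,g)\wedge\delta(f',g')\wedge\mu(g,f')\wedge(\mu(f,g)*\mu(f',g'))\bigr)\]
holds, and $0$ otherwise. These operations are existential positive.

Let $n\ge3$ be odd. Consider a base partitioned into nonempty sets $O$ and $P_i$, for $i\in\mathbb Z_n$, together with total maps $f_i,g_i\colon P_i\to O$ such that $f_i\cdot g_i=0$. Call these $2n$ maps \emph{arrows}. The arrows and the tests for unions of blocks form an algebra, whose $(\beta\cup\{\A\})$-reduct depends only on $n$.

For each $b\in\{0,1\}^{\mathbb Z_n}$, we can arrange that the pairs of distinct arrows whose images meet are exactly the pairs $\{g_i,f_{i+1}\}$ and those pairs $\{f_i,g_i\}$ with $b_i=1$. To do so, take for each required pair two new points in the appropriate sets $P_i$, give each its two images in $O$, and identify the two relevant images. Call the resulting algebra $\cA_b$.

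Call the tuples $(f_i,g_i,f_{i+1},g_{i+1})$ and their reversals \emph{critical}. At these tuples, $\Omega_*$ has the value $b_i*b_{i+1}$ in $\cA_b$. At any other tuple its value is independent of $b$. Indeed, $\lambda$ and $\delta$ do not depend on $b$. If $\lambda$ fails and both instances of $\delta$ hold, then $\{f,g\}=\{f_i,g_i\}$ and $\{f',g'\}=\{f_j,g_j\}$ for some $i\ne j$, and $\mu(g,f')$ holds exactly when the tuple is critical.

Let $\cA$ agree with the $\cA_b$, except that at every critical tuple $\Omega_\vee$ has the value $1$ and $\Omega_\wedge$ has the value $0$. In a representation of $\cA$, the formula $\lambda$ would fail at the critical tuples. So for every $i$, exactly one of $\mu(f_i,g_i)$ and $\mu(f_{i+1},g_{i+1})$ would hold. This is impossible, since $n$ is odd.

However, deleting $f_j$ and $g_j$ from $\cA$, for any one $j$, leaves a subalgebra. It is also a subalgebra of $\cA_b$, where $b$ alternates along $j+1,\dots,j-1$. So $\cA$ satisfies every valid universal sentence with fewer than $n$ variables in prenex form. The representation class is closed under subalgebras. If it were finitely axiomatisable, then by the \L o\'s--Tarski theorem a single universal sentence would axiomatise it, and a large $n$ gives a contradiction.
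\end{proof}

We now allow a match to be constrained by inequalities. Let $\Xi(s,t,s',t',s'',t'',w)$ be the test that is true at $x$ exactly when there are points $d,d',d'',y,z,z',z''$ with
\begin{gather*}
ds=x,\quad dt=y,\quad d's'=y,\quad d't'=z,\quad d''s''=x,\quad d''t''=z',\quad zw=z'',\\
z'\ne z,\qquad z'\ne z''.
\end{gather*}
Each argument occurs once, so $\Xi$ distributes over unions. As its values are tests, it preserves compatibility. It is therefore an operator of the kind considered in \cite{BM2}.

\begin{theorem}\label{t:undecidable}
Let $\tau$ be any finite signature including $\{\compo,\cdot,\A,\R,\Xi\}$. Then representability of finite $\tau$-algebras is undecidable. In particular, $\Rep(\tau)$ is not finitely axiomatisable. Moreover, $\tau$ does not have the finite representation property.
\end{theorem}

The other operations of $\tau$ need not be definable in any logic. We reduce from the word problem for groups, as is done for other representation problems in \cite{GK,HJ}. To keep the unknown operations under control, we double each group element. A similar device is used in \cite[Section~4]{BCMV} to limit which functions are definable.

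\begin{proof}
Let $\Gamma$ be a finitely presented group and $u$ a word in its generators. By adding generators for $u$ and for prefixes of relations, we can compute a finite \emph{semigroup} presentation
\[\gen{I\mid ij=k\text{ for }(i,j,k)\in\Delta}\]
of $\Gamma$, in which a generator $i_0$ represents $u$. Let $g_i\in\Gamma$ be the value of the generator $i$, and let $m\coloneqq|I|$. Consider the following conditions on elements $w$ and $s_i,t_i$, for $i\in I$, of a $\tau$-algebra.
\begin{enumerate}[(i)]
\item\label{u1} $w\compo w=\D(w)\ne0$.
\item\label{u2} $\D(s_i)=\D(t_i)$ and $\R(s_i)=\R(t_i)=\D(w)$, for all $i$.
\item\label{u3} $\Xi(1,w,s_i,t_i,s_i,t_i,w)=0$, for all $i$.
\item\label{u4} $\Xi(s_i,t_i,s_j,t_j,s_k,t_k,w)=0$, for all $(i,j,k)\in\Delta$.
\item\label{u5} $s_{i_0}\cdot t_{i_0}=0$ and $s_{i_0}\cdot(t_{i_0}\compo w)=0$.
\end{enumerate}

Suppose these hold in an algebra of partial functions. By \ref{u1}, $w$ is an involution of a nonempty set $Y$. By \ref{u2}, the pairs $(ds_i,dt_i)$ form a relation on $Y$ whose domain is $Y$. By \ref{u3}, every successor of $x$ under this relation lies in the same $w$-orbit as every successor of $xw$. So the relation induces a total map $\phi_i$ on the set $Y/w$ of orbits. By \ref{u4}, we have $\phi_i\compo\phi_j=\phi_k$ for $(i,j,k)\in\Delta$. Hence $g_i\mapsto\phi_i$ extends to a semigroup homomorphism on $\Gamma$. By \ref{u5}, the map $\phi_{i_0}$ has no fixed point, so it is not idempotent. Therefore $u\ne1$ in $\Gamma$. If the base is finite, then $u$ is even nontrivial in a finite quotient of $\Gamma$.

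Conversely, suppose $u\ne1$. Let $X$ be the disjoint union of $\Gamma\times\mathbb Z_2$ and $I\times\Gamma\times\mathbb Z_2\times\mathbb Z_2$, and define partial functions by
\[(g,\varepsilon)w=(g,\varepsilon+1),\qquad(i,g,\varepsilon,\eta)s_i=(g,\varepsilon),\qquad(i,g,\varepsilon,\eta)t_i=(gg_i,\eta).\]
These satisfy \ref{u1}--\ref{u5}. Let $\Pi$ be the group of permutations of $X$ preserving all of them, and let $\cA$ be the set of $\Pi$-invariant members of $\PF(X)$. Operations commute with bijections, so $\cA$ is a $\tau$-subalgebra of $\PF(X)$.

We bound the size of $\cA$. The group $\Pi$ contains the left translations by elements of $\Gamma$, so it has at most $4m+2$ orbits. Define the \emph{support} of $(g,\varepsilon)$ to be $\{g\}$, and that of $(i,g,\varepsilon,\eta)$ to be $\{g,gg_i\}$. For $h\in\Gamma$, interchanging $(h,0)$ and $(h,1)$ extends to a member of $\Pi$ that moves exactly the points with $h$ in their support. So for $a\in\cA$, the support of $xa$ is included in that of $x$. This leaves at most $8m+4$ possible values for $xa$, if it is defined. Since $a$ is determined by its behaviour at one point of each orbit,
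\[|\cA|\le(8m+5)^{4m+2}.\]

Thus $u\ne1$ if and only if some representable $\tau$-algebra of at most this size has elements satisfying \ref{u1}--\ref{u5}. The $\tau$-algebras of at most this size can be listed effectively. A decision procedure for representability would therefore solve the word problem of every finitely presented group, contrary to the Novikov--Boone theorem \cite[Chapter~12]{Rotman}. A finite axiomatisation would provide such a procedure.

Finally, take for $\Gamma$ Higman's group \cite{Higman}, which is finitely presented, is infinite, and has no nontrivial finite quotient. For any $u\ne1$, the algebra $\cA$ is finite and representable, but has no representation on a finite base.
\end{proof}

The operation $\Xi$ uses two inequalities, and graph operations use none. We leave the remaining case open.

\begin{problem}
Let $\rho$ be a finite set of operations, each defined by a graph together with at most one inequality. Is $\rho\cup\beta\cup\{\A\}$ always included in a finite signature whose representation class is finitely axiomatisable?
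\end{problem}

\end{document}
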